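\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Torsion in free central extensions of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Lie}{{\mathfrak L}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\begin{abstract}
For a free presentation $G=F/R$, we study the torsion subgroup of
$F/[\gamma_nR,F]$ and the limit of the groups $\gamma_nR/[\gamma_nR,F]$
over all presentations, allowing $G$ to have torsion. We show that the
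limit vanishes unless $n$ is a prime power. If $n$ is not a power of
$p$, then the $p$-torsion is a direct summand of a sum of scissors
congruence groups of affine spaces over $\Z/p$; we determine it for all
relatively free groups of this form of infinite rank. For square-free
$n$, we describe the torsion for every $R$. For $n=p^k$, we express the
limit through the homology of $G$ and of the normalizers of its subgroups
of order $p$, provided that $k=1$ or that $G$ has $p$-rank at most one.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $G=F/R$ be a free presentation and $n\geq 2$. The group
$F/\gamma_nR$ is torsion-free, but C.K.\ Gupta \cite{Gu} discovered that
its free central extension $F/[\gamma_nR,F]$ need not be. The elements of
finite order form a subgroup $T_n$ of
\[ \gamma_nR/[\gamma_nR,F]=H_0(G,\Lie_nR_{ab}), \]
where $\Lie_n$ is the $n$-th Lie power. The exponent of $T_n$ divides $n$
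if $n\geq3$ (cf.\ \cite{S1}). When $G$ has no non-trivial elements of
order dividing $n$, St\"ohr proved that $T_p\simeq H_4(G,\Z/p)$ for a
prime $p$ and that $T_4\simeq H_6(G,\Z/2)$ (cf.\ \cite{S1,S3}), while
Johnson and St\"ohr \cite{JS} proved that $T_n=0$ if $n$ is not a prime
power. For groups with torsion much less is known. Already $T_2$ may then
contain elements of order $4$, a phenomenon found by Kuz'min and studied
in \cite{S2}.

Emmanouil and Mikhailov \cite{EM} introduced the part of this torsion that
does not depend on the presentation, namely the limit
\[ K_n(G)=\varprojlim\,\gamma_nR/[\gamma_nR,F] \]
over the category of free presentations of $G$. They constructed a map
$\ell_n$ from $K_n(G)$ to the $n$-torsion of $H_{2n}(G,\Z)$ and asked
whether it is injective. The computations of this limit in \cite{IM,GIM}
again exclude torsion from $G$.

In this paper the group $G$ is arbitrary. Let $p$ be a prime, $p^k$ the
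highest power of $p$ dividing $n$, and $T_n(p)$ the $p$-primary part of
$T_n$. The $p$-rank $r$ of $G$ is the supremum of the ranks of its finite
elementary abelian $p$-subgroups, and we put $d=\min(k,r)$. The answer
involves certain finite $p$-groups $\tau_j$, the translational scissors
congruence groups of the spaces $(\Z/p)^j$; for instance $\tau_1=\Z/p$,
and $\tau_2=\Z/4$ if $p=2$.

Suppose first that $n$ is not a power of $p$. We prove that $K_n(G)$ has
no $p$-torsion and that $T_n(p)$ is a direct summand of a sum of copies of
$\tau_1,\dots,\tau_d$. Its exponent is at most $pd$ if $d\geq1$, to be
compared with the known bound $p^k$. If $F$ has infinite rank $\kappa$ and
$R\neq1$ is fully invariant, then
\[ T_n(p)\simeq(\tau_1\oplus\dots\oplus\tau_d)^{(\kappa)} . \]
If $k=1$, then for every presentation
\[ T_n(p)\simeq\bigoplus_E H_0(N(E),\Lie_{n/p}R_{ab}\otimes E). \]
Here and below, $\bigoplus_E$ runs over the conjugacy classes of subgroups
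$E\leq G$ of order $p$, and $N(E)$ is the normalizer, acting on $E$ by
conjugation.

Suppose next that $n=p^k$ and $d\leq1$. We obtain an exact sequence
\begin{multline*}
 \bigoplus_E H^{\geq4}_{2k+2}(N(E))\longrightarrow H_{2k+2}(G,\Z/p)
 \longrightarrow K_n(G)\\
 \longrightarrow\bigoplus_E H^{\geq4}_{2k+1}(N(E))
 \longrightarrow H_{2k+1}(G,\Z/p),
\end{multline*}
where $H^{\geq4}_*(N(E))$ is the mod $p$ homology of $N(E)$ computed after
discarding the homology of $E$ in degrees below $4$. In particular, for
every group $G$ the limit $K_p(G)$ is the quotient of $H_4(G,\Z/p)$ by the
classes that come from subgroups of order $p$. We also describe $T_p$, and
we show that $\ell_p=0$. For $n=p^k$ and $d\geq2$ our result is weaker:
there is a similar exact sequence, but we do not evaluate its local terms.

The difficulty caused by torsion is that Lie powers of free modules are
no longer projective. We resolve them by permutation modules, using the
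divided powers of the shuffle algebra. The main tool is a formula
(Theorem 2.1) that expresses the Brauer quotient of this resolution in
degree $pm$ through the resolution of the restricted Lie power of degree
$m$. Lie powers of the regular representation of a group of order $p$
were analysed by other means in \cite{BS}. The fixed point computations
for partition complexes in \cite{ADL,AB} are a topological counterpart of
the multilinear part of our formula. The pure complexes of Section 1 are
instances of Rickard's endosplit resolutions \cite{Ri}, and our passage to
the relation module follows the method of Dold and Puppe \cite{DP}.

The paper is organized as follows. Section 1 deals with complexes of
permutation modules and with the groups $\tau_j$. In Section 2, we
construct the resolution and compute its Brauer quotients. In Section 3,
we identify $K_n(G)$ with a kernel and attach a finite complex to the
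relation module. The last two Sections treat the case where $n$ is not a
power of $p$ and the case where it is.

\section{Some generalities on complexes of permutation modules}

We fix a prime $p$, and write $\Lambda$ for the ring of $p$-adic integers
and $\F$ for $\Z/p$. If $H$ is a finite $p$-group, an \emph{$H$-complex}
is a bounded cochain complex of finitely generated permutation modules
over $\Lambda H$ or $\F H$. For $K\leq H$, the Brauer quotient $M(K)$ of
a module $M$ is the quotient of $M^K$ by $pM^K$ and the traces from proper
subgroups of $K$.

We use the following facts on permutation modules (cf.\ \cite[Chapter
5]{Li}). Their direct summands are permutation modules. The $K$-fixed
elements of a permutation basis of $M$ form a basis of $M(K)$. Brauer
quotients commute with duals and tensor products, and $M(E)(K/E)=M(K)$ if
$E$ is normal in $K$. A map is split injective (resp.\ surjective) if and
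only if all its Brauer quotients are injective (resp.\ surjective). By
splitting off the ends of an $H$-complex $C$ one at a time, we deduce
that:

\smallskip\noindent
$(*)$ \emph{If every $C(K)$ has cohomology only in degree $0$, then $C$ is
homotopy equivalent to a permutation module in degree $0$. If every $C(K)$
is acyclic, then $C$ is contractible.}
\smallskip

A complex is \emph{minimal} if it has no non-zero contractible summand. If
$E$ has order $p$ and $C$ is a minimal $E$-complex, then $C^i$ is the sum
of a free module and a trivial module of rank $\dim H^i(C(E))$. We recall
also that an embedding of a free $\Lambda H$-module into a lattice splits
if its cokernel is $\Lambda$-free, and that free $\F H$-modules are
injective.

We call an $H$-complex $C$ \emph{pure} if, for all $K\leq H$, we have
$H^i(C(K))=0$ unless $K$ is elementary abelian of rank $i$. Taking $K=1$,
we see that a pure complex has cohomology only in degree $0$.

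Let $E\leq H$ be central of order $p$. For a permutation $\F H$-module $M$
we put $M^\flat=\tr_1^EM$. There are natural exact sequences of
$H/E$-modules
\[ 0\to M^\flat\to M^E\to M(E)\to0,\qquad
   0\to M(E)\to M_E\to M^\flat\to0, \]
which are split and dual to each other. Let $E\leq K\leq H$. A $K$-stable
$E$-orbit in a permutation basis is either a $K$-fixed point or consists
of $p$ points whose common stabilizer in $K$ is a complement $K'$ of $E$.
Summing over all complements $K'$, we obtain
\begin{equation}
\begin{gathered}
 M^\flat(K/E)=\bigoplus_{K'}M(K')^\flat,\\
 0\to M(K)\to M_E(K/E)\to M^\flat(K/E)\to0 .
\end{gathered}
\end{equation}
Moreover, the embedding of $M(K)$ factors through $M(K')_E$ for each $K'$.

\begin{Lemma}
Let $C$ be a pure $H$-complex and $E\leq H$ central of order $p$.

(i) If $H=E$, then $C$ is homotopy equivalent to a surjection from a free
module in degree $0$ onto a trivial module in degree $1$.

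(ii) If $C$ is defined over $\F$, then $C^\flat$ and $C_E$ are pure
$H/E$-complexes.
\end{Lemma}

\begin{proof}
(i) We may assume that $C$ is minimal, so that trivial summands occur only
in degree $1$. Since $C$ is exact outside degree $0$, minimality forbids a
free summand in the last non-zero term if its degree is positive, and in
the first non-zero term if its degree is negative.

(ii) For $H=E$ this follows from (i). In general, let $E\leq K\leq H$. If
$K$ is not elementary abelian, then $C(K)$ is acyclic and each $C(K')$ is
a contractible $E$-complex, so that both complexes in (1) are acyclic. If
$K$ is elementary abelian of rank $j$, then each $C(K')$ is a pure
$E$-complex shifted by $j-1$. Hence $C(K')^\flat$ and $C(K')_E$ have
cohomology only in degree $j-1$. By (1) the same holds for
$C^\flat(K/E)$. It holds for $C_E(K/E)$ as well, since $H^j(C(K))$ already
maps to zero in $C(K')_E$.
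\end{proof}

\begin{Lemma}
Let $C,C'$ be pure $H$-complexes over $\Lambda$, with $M=H^0(C)$ and
$M'=H^0(C')$.

(i) The complex $\Hom_\Lambda(C,C')$ is $H$-homotopy equivalent to
$\Hom_\Lambda(M,M')$. In particular, $\Hom_H(C,C')$ has cohomology only in
degree $0$, where it is $\Hom_H(M,M')$.

(ii) For each $E\leq H$ such that $C(E)$ is not acyclic, choose a pure
$E$-complex $D_E$ over $\Lambda$ such that $D_E(E)$ is not acyclic. Then
$M$ is a direct summand of a finite sum of modules $\Ind_E^HH^0(D_E)$.
\end{Lemma}

\begin{proof}
The Brauer quotients $\Hom(C(K),C'(K))$ have cohomology only in degree
$0$, so (i) follows from $(*)$. It also follows that
\[ \Hom_\Lambda(M,M')(K)=\Hom(H^*C(K),H^*C'(K)), \]
compatibly with composition.

Let $J\subseteq\End_H(M)$ be the ideal of maps that factor through a sum
as in (ii), and let $f\in\End_K(M)$. If $C(K)$ is acyclic, then $f$ is
zero modulo $p$ and traces from proper subgroups. Otherwise, $H^*C(K)$ and
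$H^*D_K(K)$ are non-zero vector spaces in the same degree, so every
endomorphism of the first factors through a power of the second. Then,
modulo $p$ and traces from proper subgroups, $f$ factors through a power
of $H^0(D_K)$. Induction on $|K|$ gives
$\tr_K^Hf\in J+p\End_H(M)$. For $K=H$, Nakayama's lemma shows that
$1\in J$.
\end{proof}

Let $E$ be elementary abelian of rank $j$. The cosets of its proper
subgroups form the proper part of a geometric lattice, whose order complex
is homotopy equivalent to a wedge of $(j-1)$-spheres. Let $M_E$ be its top
reduced homology with coefficients in $\Lambda$. Thus $M_E=\Lambda$ for
$j=0$, and $M_E$ is the augmentation ideal for $j=1$. The fixed points of
$K\leq E$ form the analogous poset for $E/K$. Hence the augmented chain
complex, with its top term placed in degree $0$, is a pure resolution of
$M_E$, and its Brauer quotient at $E$ is not acyclic. For $j\geq1$ we
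define
\[ \tau_j=H_0(E,M_E). \]

The module $M_E$ is generated by the simplices $(x_0,\dots,x_j)$ in $E$,
with two kinds of defining relations: affinely dependent simplices are
zero, and so is the boundary of any $(j+2)$-tuple (cf.\ \cite{Bj,OT}).
Therefore $\tau_j$ is the group of $j$-chains of the bar complex of $E$,
modulo boundaries and modulo the symbols $[g_1|\cdots|g_j]$ with linearly
dependent entries. This is the definition of the translational scissors
congruence group in \cite{Du}, transposed to the field $\F$. By Nakayama's
lemma, $\tau_j\neq0$. We have $\tau_1=\Z/p$. For $p=j=2$, the module $M_E$
is the first homology of the edge graph of a tetrahedron, so that
$M_E\simeq\Lambda E/(\sum g)$ and $\tau_2=\Z/4$.

The next proof adapts the classical dilation argument for polytopes.

\begin{Lemma}
If $j<p^e$, then $p^e\tau_j=0$. In particular, $\tau_j$ is finite.
\end{Lemma}

\begin{proof}
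Form the same quotient $\tau(E')$ of the bar complex for every
$E'\leq E$, with $\tau(1)=\Lambda$. The shuffle product makes
$\bigoplus_{E'}\tau(E')$ an associative algebra, in which the product is
zero for subgroups that intersect non-trivially. Fix a basis
$g_1,\dots,g_j$ of $E$, and let $t$ be the strictly upper triangular
matrix with entries $t_{ab}=[g_{a+1}|\cdots|g_b]$, $0\leq a<b\leq j$.

The trivial endomorphism of $E$ is the diagonal $E\to E^p$ followed by
multiplication. By the Eilenberg--Zilber theorem, the map that it induces
on the bar complex is naturally homotopic to the $p$-fold
Alexander--Whitney map followed by the shuffle product. The faces of a
symbol lie in subgroups of smaller rank. By naturality, the homotopy
therefore contributes only boundaries and dependent symbols. Hence
$(1+t)^p=1$, and so
\[ \sum_{i\geq1}\binom{p^e}{i}t^i=0\qquad\mbox{for all }e\geq1. \]
We prove by induction on the length $b-a$ that $p^et_{ab}=0$ whenever
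$b-a<p^e$. Let $2\leq i\leq b-a$, and let $p^v$ be the highest power of
$p$ dividing $i$. Each product occurring in $(t^i)_{ab}$ has a factor of
length at most $(b-a)/i<p^{e-v}$. It is thus killed by $p^{e-v}$, which
divides $\binom{p^e}{i}$. Only the term $p^et_{ab}$ is left in the sum.
\end{proof}

For any group $G$, we call a $\Lambda G$-module \emph{standard of rank
$\leq d$} if it is a direct summand of a direct sum of modules
$\Ind_E^GM_E$, where the subgroups $E$ are elementary abelian of rank
$\leq d$. The torsion subgroup of its coinvariants is then a direct
summand of a sum of copies of $\tau_1,\dots,\tau_d$.

\section{A permutation resolution of the Lie powers}

In this Section, algebras are commutative, without unit, and graded by
positive weights. Terms whose weight is not an integer are zero. We write
$x^{[i]}$ for divided powers and $\Gamma M$ for the free divided power
algebra on a free $\Lambda$-module $M$.

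For $B\simeq\Gamma M$, let $D(B)$ be the quotient of $B$ by products and
higher divided powers, so that $D(B)\simeq M$. We put $\bar B=B/pB$ and
$Q(B)=\bar B/\bar B^2$. If $m$ runs through a basis of $M$, then $\bar B$
is the \emph{truncated} polynomial algebra, defined by the relations
$y^p=0$, on the generators $y=m^{[p^i]}$, $i\geq0$. Hence
$x\mapsto x^{[p]}$ induces a natural exact sequence
\[ 0\to Q(B)_{n/p}\to Q(B)_n\to D(B)_n/p\to0 . \]

Let $W$ be a finitely generated free $\Lambda$-module, and let
$A=\bigoplus_{n\geq1}(W^*)^{\otimes n}$ be the shuffle algebra. The dual
of the Poincar\'e--Birkhoff--Witt theorem says that $A$ is a free divided
power algebra with $D(A)_n=(\Lie_nW)^*$. We put
${\mathfrak R}_nW=(Q(A)_n)^*$; this is the $n$-th restricted Lie power of
$W/p$.

Let $B_\bullet\to A$ be the cotriple resolution, in which $B_a$ is
obtained by applying $\Gamma$ to $A$ exactly $a+1$ times. We define
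$\bL_nW$ and $\bR_nW$ to be the duals of the normalized complexes of
$D(B_\bullet)_n$ and $Q(B_\bullet)_n$. They are bounded, since
non-degenerate elements involve strict chains of partitions of $n$
letters. As $A$ is free, the resolution has a contraction by divided power
homomorphisms. Hence $\bL_nW$ and $\bR_nW$ are resolutions of $\Lie_nW$
and ${\mathfrak R}_nW$. If $W$ is a permutation $H$-module, then they are
$H$-complexes.

By a \emph{pair} $(W,U)$ we mean a finitely generated permutation
$\Lambda H$-module $W$ with a trivial submodule $U$, such that $W/U$ is
free over $\Lambda H$. For a pair, we abbreviate
$\bL_n=\bL_nW/\bL_nU$ and $\bR_n=\bR_nW/\bR_nU$. There is an exact
sequence, split over $H$ in each degree,
\begin{equation}
 0\longrightarrow\bL_n/p\longrightarrow\bR_n\longrightarrow\bR_{n/p}
 \longrightarrow0 .
\end{equation}
We shall also use cosimplicial pairs whose normalized complexes are
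bounded. For these, $\bL_n$ and $\bR_n$ denote the total complexes of the
normalized double complexes. They are again bounded, because the functors
involved are polynomial.

\begin{Theorem}
Let $E\leq H$ be central of order $p$. For any pair or cosimplicial pair,
there are natural homotopy equivalences of $H/E$-complexes
\[ \bL_n(E)\simeq(\bR_{n/p})_E[-1]\qquad\mbox{and}\qquad
   \bR_n(E)\simeq(\bR_{n/p})^\flat[-1], \]
where $[-1]$ raises degrees by one.
\end{Theorem}

\begin{proof}
Let $B=\Gamma M$, where $M$ is a permutation module. The monomials in the
generators $y$, with exponents less than $p$, form a permutation basis of
$\bar B$. Therefore $\bar B(E)$ is a truncated polynomial algebra. Its
generators are the $E$-fixed $y$, together with one product
$N(y)=\prod_{g\in E}gy$ for each free orbit. We put
$S(B)=\bar B(E)/\bar B(E)^2$.

Define $\pi:Q(B)^E\to S(B)$ by lifting an element to an invariant
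$x\in\bar B$ and taking the class of $x^{[p]}$. The operation
$x\mapsto x^{[p]}$ is additive on invariants, modulo products of
invariants. For a monomial $z$, the multinomial formula shows that
$(\tr z)^{[p]}$ equals $N(z)$ modulo traces. If $z=z'z''$ is decomposable,
then $z^{[p]}=0$ and $N(z)=N(z')N(z'')$. It follows that $\pi$ is
well-defined, additive and natural for equivariant divided power
homomorphisms. It sends a fixed generator $y$ to $y^{[p]}$, and it sends
$\tr y$ to $N(y)$. Comparing bases, we obtain natural exact sequences,
split over $H/E$,
\begin{gather*}
 0\to(Q(B)_{n/p})^E\stackrel{\pi}{\to}S(B)_n\to D(B)_n(E)\to0,\\
 0\to(Q(B)_{n/p})^\flat\stackrel{\pi}{\to}S(B)_n\to Q(B)_n(E)\to0 .
\end{gather*}

We apply these to the resolutions attached to $W$ and $U$, take the
kernels of the restriction maps, and dualize. This gives natural
degreewise split exact sequences
\begin{gather*}
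 0\to\bL_n(E)\to Z\to(\bR_{n/p})_E\to0,\\
 0\to\bR_n(E)\to Z\to(\bR_{n/p})^\flat\to0,
\end{gather*}
where $Z$ is dual to the normalized kernel of the split surjection
$S(B_\bullet(W))_n\to S(B_\bullet(U))_n$. It suffices to prove that $Z$ is
contractible for every pair.

Let $\Phi$ be the functor that sends a vector space to the truncated
polynomial algebra on it; it preserves permutation modules. Taking
indecomposables in the $\Phi$-cotriple resolution of each $\bar B_a(E)$,
we obtain a bisimplicial module with terms $\Phi^{\circ b}(\bar B_a(E))$.
For fixed $a$ it contracts equivariantly onto $S(B_a)$, because
$\bar B_a(E)$ is freely generated by an $H/E$-submodule. For fixed $b$ it
contracts equivariantly onto $\Phi^{\circ b}(\bar A(E))$, because
$B_\bullet\to A$ has an $H$-linear extra degeneracy. Thus $S(B_\bullet)$
and $\Phi^{\circ\bullet}(\bar A(E))$ are joined by natural maps that are
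quasi-isomorphisms on all Brauer quotients. Now $\bar A(E)$ is spanned by
the words in $E$-fixed letters, so it is the same algebra for $W$ and for
$U$. Hence all Brauer quotients of $Z$ are acyclic, and $(*)$ applies.
\end{proof}

\begin{Corollary}
Let $n=p^km$ with $p\nmid m$. Consider a pair or a cosimplicial pair such
that $\bL_i/p$ has cohomology only in degree $0$ for $i=m,pm,\dots,n$.
(For a pair this is automatic.) Then $\bL_n$ and $\bR_n$ are pure, and
their Brauer quotients at $K$ are acyclic unless $|K|$ divides $n$.
\end{Corollary}

\begin{proof}
We use induction on $k$. For $K=1$ the assertion follows from (2). If
$K\neq1$, choose a central subgroup $E\leq K$ of order $p$, inside the
Frattini subgroup if $K$ is not elementary abelian, and apply Theorem 2.1
to the group $K$. If $K$ is not elementary abelian, then $E$ has no
complement. If $|K|\nmid n$, then every complement has order not dividing
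$n/p$. In both cases, (1) and the induction hypothesis give acyclicity. In
the remaining case, Lemma 1.1(ii) shows that the cohomology lies in degree
$\operatorname{rank}(K/E)+1$.
\end{proof}

For an elementary abelian $p$-group $E$, we put
$N_E=\Lie_{|E|}(\Lambda E)$.

\begin{Corollary}
(i) Let $G$ be any group, $P$ a free $\Lambda G$-module and $U$ a trivial
module, free of finite rank over $\Lambda$. If $p^{k+1}\nmid n$, then
$\Lie_n(U\oplus P)/\Lie_nU$ is standard of rank $\leq k$.

(ii) The module $M_E$ is a direct summand of a finite sum of modules
$\Ind_{E'}^EN_{E'}$ with $E'\leq E$.
\end{Corollary}

\begin{proof}
(i) Decompose the module by multidegree with respect to a permutation
basis of $P$. Only non-zero multidegrees occur, and they have finite
stabilizers in $G$. Hence the module is a sum of modules induced from
single components. A component is a summand of the module induced from its
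restriction to a Sylow $p$-subgroup $H$ of its stabilizer. That
restriction is a summand of $H^0(\bL_n)$ for a suitable pair. Now apply
Corollary 2.2 and Lemma 1.2(ii).

(ii) By Lemma 1.2(ii), it suffices to show that $\bL_{|E|}(E)$ is not
acyclic for the pair $(\Lambda E,0)$. By (2) and Corollary 2.2, we may
replace $\bL$ by $\bR$. We show by induction on $i$ that $\bR_{p^i}(K)$ is
not acyclic if $K\leq E$ has rank $i$. This is clear for $i=0$. For
$i>0$, choose $E_0\leq K$ of order $p$. By Theorem 2.1 and (1),
$\bR_{p^i}(K)$ is a shift of $\bigoplus_{K'}\bR_{p^{i-1}}(K')^\flat$, where
$K'$ runs over the complements of $E_0$. As $\bR_{p^{i-1}}(K)$ is acyclic,
each $\bR_{p^{i-1}}(K')$ is homotopy equivalent to a non-zero free
$\F E_0$-module placed in a single degree.
\end{proof}

From now on, $U^\bullet$ denotes the cosimplicial module whose normalized
complex is $\Lambda$ in degree $2$.

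\begin{Lemma}
Let $n\geq2$. If $n$ is not a power of $p$, then $\Lie_nU^\bullet$ is
acyclic. If $n=p^k$, then its only cohomology is $\F$ in degree $2k+2$.
The latter is also true of ${\mathfrak R}_{p^k}U^\bullet$, for all
$k\geq0$.
\end{Lemma}

\begin{proof}
Let $M=K(\Lambda,2)$ be the dual simplicial module and $A$ the simplicial
shuffle algebra on $M$. Both $M^{\otimes n}$ and $\operatorname{Sym}^nM$
have a single homotopy group $\Lambda$, in degree $2n$, and the projection
from the first to the second has degree $n!$ (cf.\ \cite{DP}). Its
composite with the natural algebra map $\operatorname{Sym}M\to A$ is the
symmetrization, which also has degree $n!$. Hence
$\operatorname{Sym}M\to A$ is a weak equivalence.

In each simplicial degree, $\Lambda\oplus A$ is a tensor product of
complete intersections
$\Lambda[x_0,x_1,\dots]/(x_i^p-u_ipx_{i+1})$, with units $u_i$. The linear
parts of the relations are independent, so its higher Andr\'e--Quillen
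homology with coefficients in $\Lambda$ vanishes (cf.\ \cite{Qu}).
Consequently $J=A/A^2$ computes the Andr\'e--Quillen homology of the
simplicial algebra, and $J\simeq M$. In particular, $J_n$ is acyclic for
$n\geq2$.

The same presentation shows that $x\mapsto x^{[p]}$ identifies
$Q(A)_{n/p}$ with the torsion of $J_n$. This gives exact sequences
\begin{gather*}
 0\to Q(A)_{n/p}\to J_n\to D(A)_n\to0,\\
 0\to Q(A)_{n/p}\to J_n\stackrel{p}{\to}J_n\to Q(A)_n\to0 .
\end{gather*}
Thus $\pi_iD(A)_n=\pi_{i-1}Q(A)_{n/p}$ and
$\pi_iQ(A)_n=\pi_{i-2}Q(A)_{n/p}$ for $n\geq2$. Since $Q(A)_1=K(\F,2)$,
the result follows by induction and duality.
\end{proof}

\section{The limit as a kernel}

Let $G=F/R$, and let $\mu:R_{ab}\to P$ be the Magnus embedding, where $P$
is the free $\Z G$-module of $1$-chains of the Cayley graph. It induces a
map
\[ \mu_n:\gamma_nR/[\gamma_nR,F]=H_0(G,\Lie_nR_{ab})\longrightarrow
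   H_0(G,\Lie_nP). \]
We shall use Lazard's elimination theorem \cite[Chapter 0]{Re}, which
gives a natural decomposition
$\Lie(W\oplus W')=\Lie W\oplus\Lie(TW\otimes W')$. Here $TW$ is the tensor
algebra.

\begin{Proposition}
For every presentation of $G$, the projection from the limit identifies
$K_n(G)$ with $\ker\mu_n$.
\end{Proposition}

\begin{proof}
The coproduct of two presentations is given by the free product $F*F'$,
and $P$ turns coproducts into direct sums. Hence the vanishing criterion
\cite[Lemma 2.2]{EM} gives $\varprojlim H_0(G,\Lie_nP)=0$, so that
$K_n(G)=\varprojlim\ker\mu_n$.

After multiplying the basis elements of $F'$ by suitable elements of $F$,
we may assume that they map to $1\in G$. The Magnus embedding for $F*F'$
is then $\mu\oplus1:R_{ab}\oplus P'\to P\oplus P'$, with $P'$ free. The
graded map $TR_{ab}\otimes P'\to TP\otimes P'$ is injective with
projective cokernel, hence split. By elimination, the inclusion
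$F\to F*F'$ induces an isomorphism on $\ker\mu_n$.

The two inclusions $F\to F*F$ have a common left inverse, so they induce
the same isomorphism. Therefore any two parallel morphisms of
presentations induce the same map on $\ker\mu_n$. As there are morphisms
in both directions between any two presentations, the functor $\ker\mu_n$
is constant.
\end{proof}

We now extend scalars to the flat $\Z$-algebra $\Lambda$. Let $X$ be a
connected graph on which $G$ acts freely, and put $V=H_1(X,\Lambda)$. Let
$V^\bullet$ be the cosimplicial module whose normalized complex is the
augmented chain complex
\[ C_1(X,\Lambda)\longrightarrow C_0(X,\Lambda)\longrightarrow\Lambda, \]
placed in degrees $0,1,2$. It contains $U^\bullet$, and each $V^b/U^b$ is
free over $\Lambda G$. We define $Y_n=Y_n(X)$ by the exact sequence of
normalized complexes
\begin{equation}
 0\longrightarrow\Lie_nU^\bullet\longrightarrow\Lie_nV^\bullet
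 \longrightarrow Y_n\longrightarrow0 .
\end{equation}
If we forget the action, then $V^\bullet$ is homotopy equivalent to the
constant module $V$. So $\Lie_nV^\bullet$ is a resolution of $\Lie_nV$.
With $k$ and $d$ as in the Introduction, Corollary 2.3 shows that $Y_n$ is
a bounded complex of standard modules of rank $\leq d$.

If $X$ is finite and $H\leq G$ is a $p$-subgroup, then
$(V^\bullet,U^\bullet)$ is a cosimplicial pair. In that case $\bL_n$ is
the total complex of a double complex whose columns are pure resolutions
of the terms $Y_n^b$.

Unless otherwise stated, $X$ is the Cayley graph. Then
$V=\Lambda\otimes R_{ab}$, the group $T_n(p)$ is the torsion subgroup of
$H_0(G,\Lie_nV)$, and $\Lie_nV\to Y_n^0=\Lambda\otimes\Lie_nP$ is induced
by $\mu$. We write $tM$ for the torsion subgroup of an abelian group $M$.

\begin{Lemma}
Let $M$ be standard of rank $\leq1$, and let $E\leq G$ have order $p$. For
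$i>0$, the module $H_i(E,M)$ is projective over $\F[N(E)/E]$, and it
vanishes if $i$ is odd. There are natural isomorphisms
\begin{align*}
 H_i(G,M)&\simeq\bigoplus_EH_0(N(E),H_i(E,M))\qquad(i>0),\\
 tH_0(G,M)&\simeq\bigoplus_EH_0(N(E),H^1(E,M)\otimes E).
\end{align*}
\end{Lemma}

\begin{proof}
The maps are corestrictions, combined with the periodicity isomorphism
$tH_0(E,M)=\widehat H^{-1}(E,M)\simeq H^1(E,M)\otimes E$. It suffices to
consider free modules, for which all terms vanish, and
$M=\Ind_{E_0}^GM_{E_0}$ with $|E_0|=p$. If $E$ is not conjugate to $E_0$,
then $M$ is free over $E$. If $E=E_0$, then the Mackey formula shows that
$M$ is a sum of free modules and of copies of $M_E$, permuted regularly by
$N(E)/E$. The assertions follow from Shapiro's lemma.
\end{proof}

If $|E|=p$ and $C$ is a pure $E$-complex over $\Lambda$, then Lemma 1.1(i)
shows that the natural maps from $H^1(C^E)$ to $H^1(C(E))$ and to
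$H^1(E,H^0(C))$ are bijective. We may therefore identify
\begin{equation}
 H^1(E,H^0(C))=H^1(C(E)).
\end{equation}

\begin{Lemma}
If $p\nmid m$, then there is an isomorphism of complexes
\[ tH_0(G,Y_{pm})\simeq\bigoplus_EH_0(N(E),Y_m\otimes E). \]
\end{Lemma}

\begin{proof}
Let $(W,U)$ be a pair for $E$. By Corollary 2.2 and $(*)$, the complex
$\bR_m=\bL_m/p$ is homotopy equivalent to $(\Lie_mW/\Lie_mU)/p$. Hence
Theorem 2.1 and (4) give
\[ H^1(E,\Lie_{pm}W/\Lie_{pm}U)\simeq H_0(E,\Lie_mW/\Lie_mU)/p . \]
This isomorphism is natural in the pair and in $E$. So it passes to direct
limits, and for $(V^b,U^b)$ it commutes with the action of $N(E)$. Now
apply Lemma 3.2.
\end{proof}

\section{The $p$-torsion when $n$ is not a power of $p$}

Our first main result extends to arbitrary groups the vanishing theorem of
\cite{JS}. When $p\nmid n$, it reduces to the projectivity theorem of
Kov\'acs and St\"ohr \cite{KS}.

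\begin{Theorem}
Let $G=F/R$ be any presentation, and assume that $n$ is not a power of
$p$. Then:

(i) The module $\Lambda\otimes\Lie_nR_{ab}$ is standard of rank $\leq d$,
and $\mu$ embeds it as a direct summand of $\Lambda\otimes\Lie_nP$.

(ii) The group $T_n(p)$ is a direct summand of a sum of copies of
$\tau_1,\dots,\tau_d$. It is killed by $p^e$ whenever $p^e>d$.

(iii) If $p$ divides $n$ exactly once, then
\[ T_n(p)\simeq\bigoplus_EH_0(N(E),\Lie_{n/p}R_{ab}\otimes E). \]
\end{Theorem}

\begin{proof}
Write $n=p^km$ with $p\nmid m$, so that $m>1$. By (3) and Lemma 2.4, the
complex $Y_i(X)$ is a resolution of $\Lie_iH_1(X,\Lambda)$ for every
connected graph $X$ and for $i=m,pm,\dots,n$.

Let $E\leq G$ be a finite elementary abelian $p$-subgroup. We claim that
$\Hom_E(M_E,Y_n)$ is exact in positive degrees. The Cayley graph is the
directed union of its finite connected $E$-invariant subgraphs, and $M_E$
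is finitely presented. So we may assume that $X$ is finite and $G=E$. By
Corollary 2.2, the total complex $\bL_n$ is pure. If $C$ is the pure
resolution of $M_E$, then $\Hom_E(C,\bL_n)$ has cohomology only in degree
$0$, by Lemma 1.2(i). The same Lemma, applied to the columns of $\bL_n$,
shows that this complex has the cohomology of $\Hom_E(M_E,Y_n)$. This
proves the claim.

It follows that $\Hom_G(M,Y_n)$ is exact in positive degrees for every
standard module $M$. The terms of the bounded complex $Y_n$ are standard.
Thus its last differential is split surjective, with a standard kernel.
Continuing to the left, we find that
\[ 0\to\Lie_nV\to Y_n^0\to Y_n^1\to\cdots \]
is split exact. This proves (i), and (ii) follows by Lemma 1.3. In case
(iii), both $Y_n$ and $Y_m$ are split resolutions, so it suffices to take
$H^0$ in Lemma 3.3.
\end{proof}

\begin{Corollary}
For every group $G$, the limit $K_n(G)$ is zero unless $n$ is a prime
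power. If $n=p^k$, then $K_n(G)$ is a $p$-group, and $T_n/K_n(G)$ embeds
in a sum of copies of $\tau_1,\dots,\tau_d$.
\end{Corollary}

\begin{proof}
By Proposition 3.1 and Theorem 4.1(i), the tensor product of $K_n(G)$ with
the $q$-adic integers is zero for every prime $q$ of which $n$ is not a
power. For $n=p^k$, the group $T_n$ is a $p$-group by Theorem 4.1(ii), and
$\mu_n$ embeds $T_n/K_n(G)$ in $tH_0(G,Y_n^0)$.
\end{proof}

For two large classes of presentations, all the groups $\tau_j$ allowed
by Theorem 4.1 do occur. The second class gives all the relatively free
groups of infinite rank in which we are interested.

\begin{Theorem}
Assume that $R$ has infinite rank $\kappa$, and that either

(a) $R$ contains a member of a basis of $F$, or

(b) $F$ has infinite rank and $R$ is fully invariant in $F$.

\noindent
If $n$ is not a power of $p$, then
\[ T_n(p)\simeq(\tau_1\oplus\dots\oplus\tau_d)^{(\kappa)} . \]
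If $n=p^k$ with $k\geq2$ and $G$ has $p$-torsion, then $T_n$ is infinite.
\end{Theorem}

\begin{proof}
Let $E\leq G$ be an elementary abelian $p$-group with $1<|E|<n$ and
$n=m|E|$. We shall show that $\Lie_nV$ has $(\Ind_E^GN_E)^{(\kappa)}$ as a
direct summand. This suffices. Indeed, by Corollary 2.3(ii), each cyclic
summand of $\tau_j$ is a summand of some $tH_0(E,N_E)$ with $E$ of rank
$\leq j$. So, if $j\leq d$ and $p^j<n$, it occurs at least $\kappa$ times
in $T_n(p)$. If $n$ is not a power of $p$, then no other cyclic groups
occur, by Theorem 4.1(ii), and $|T_n(p)|\leq\kappa$.

In case (a), we have $V=V'\oplus\Lambda G$, where $V'$ comes from the
presentation on the remaining generators. Since $G$ has torsion, $V'$ has
rank $\kappa$ over $\Lambda$. By elimination, $\Lie_nV$ has the summand
$\Lie_{|E|}(V'^{\otimes m-1}\otimes\Lambda G)$. The module in parentheses
is free of rank $\kappa$, as $m\geq2$. The multidegrees supported on single
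$E$-cosets give the required summand.

In case (b), choose a finite set $S_0$ of basis letters whose images
generate a subgroup containing $E$. A shortest non-trivial word in $R$
traces a simple closed path in the Cayley graph. Write this word in two
sets of letters $S_1,S_2$, with $S_0,S_1,S_2$ pairwise disjoint. We obtain
cycles $v_1,v_2\in V$ such that the edges of $v_i$ have labels in $S_i$
and vertices in $G_i=\langle S_i\rangle$. Let $e_i$ be an edge of $v_i$;
we may assume that its coefficient is $1$. The endomorphisms of $G$ that
kill $S_i$ and fix the other letters show that
\[ E\cap G_i=1\qquad\mbox{and}\qquad EG_1E\cap EG_2E=E . \]

Let $N$ be the summand of $\Lie_n(\Lambda Ee_1\oplus\Lambda Ee_2)$ spanned
by the brackets that involve both orbits. By elimination, $N_E$ is a
summand of $N$. The substitution $e_i\mapsto v_i$ defines a map
$\alpha:\Ind_E^GN\to\Lie_nV$. On the other hand, $\Ind_E^GN$ is a sum of
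multidegree components of $\Lambda\otimes\Lie_nP$, and the projection onto
it defines $\beta:\Lie_nV\to\Ind_E^GN$.

The component of $\beta$ at a coset $hE$ is induced by the projection of
$\Lambda\otimes P$ onto the span of $hEe_1\cup hEe_2$. If $h\in E$, this
projection sends $gv_i$ to $ge_i$ for all $g\in E$. If $h\notin E$, it
kills $Ev_1$ or $Ev_2$, since $h\notin EG_1E\cap EG_2E$. Therefore
$\beta\alpha=1$. Finally, there are $\kappa$ disjoint choices for the sets
$S_1,S_2$, and the map $\beta$ of one choice kills the image of the map
$\alpha$ of any other.
\end{proof}

\section{The case of a prime power}

Throughout this Section, $n=p^k$ with $k\geq1$. We fix a projective
resolution of the trivial $\Lambda G$-module. For $H\leq G$, let
$\Ch(H,M)$ be the resulting chain complex that computes $H_*(H,M)$, and
let $\Ch^+(H,M)$ be the kernel of $\Ch(H,M)\to H_0(H,M)$. We write
$\Sigma(H)$ for the total complex of $\Ch^+(H,Y_n)$, where $Y_n^b$ has
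homological degree $-b$. By Lemma 2.4, the connecting morphism of (3)
induces maps
\[ \partial:H_i(\Sigma(H))\longrightarrow H_{i+2k+1}(H,\F). \]

\begin{Proposition}
For every group $G$, there is an exact sequence
\begin{multline*}
 H_1(\Sigma(G))\stackrel{\partial}{\longrightarrow}H_{2k+2}(G,\F)
 \longrightarrow K_n(G)\\
 \longrightarrow H_0(\Sigma(G))
 \stackrel{\partial}{\longrightarrow}H_{2k+1}(G,\F).
\end{multline*}
The map $\ell_n$ vanishes on the image of $H_{2k+2}(G,\F)$.
\end{Proposition}

\begin{proof}
Let $\Omega$ be the kernel of the surjection from the total complex
$\Ch(G,\Lie_nV^\bullet)$ to $(Y_n)_G$. The latter complex has no terms of
positive homological degree, so there is an exact sequence
\begin{equation}
 0\to H_0(\Omega)\to H_0(G,\Lie_nV)\to H^0((Y_n)_G)\to H_{-1}(\Omega).
\end{equation}
By Proposition 3.1 and Corollary 4.2, we have $H_0(\Omega)=K_n(G)$. The
required sequence is now the homology sequence of
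\[ 0\to\Ch(G,\Lie_nU^\bullet)\to\Omega\to\Sigma(G)\to0 . \]

The map $\ell_n$ is induced by the inclusion
$\Lie_nV\subseteq V^{\otimes n}$ (cf.\ \cite[\S4]{EM}). Its composite with
$H_{2k+2}(G,\F)\to K_n(G)$ factors through the map on hyperhomology
induced by $\Lie_nU^\bullet\to(U^\bullet)^{\otimes n}$. These are complexes
of free $\Lambda$-modules with trivial action. Their only cohomology is
$\F$ in degree $2k+2$ and $\Lambda$ in degree $2n$, respectively. Both
degrees being even, every map between them is null-homotopic.
\end{proof}

The key computation concerns a group of order $p$.

\begin{Lemma}
Let $|E|=p$, and let $X$ be any connected graph with a free $E$-action.
Then $H_i(\Sigma(E))=0$ for $i<3-2k$, and
$\partial:H_i(\Sigma(E))\to H_{i+2k+1}(E,\F)$ is bijective for
$3-2k\leq i\leq1$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $X$ be a circle with one orbit of vertices, so that
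$V=\Lambda$. For the corresponding cosimplicial pair, write
$L_k=\bL_{p^k}$ and $R_k=\bR_{p^k}$. By Lemma 2.4, the only cohomology of
$L_k$, $k\geq1$, is $\F$ in degree $2k+1$. The cohomology of $R_k$,
$k\geq0$, is $\F$ in degrees $0$ and $2k+1$. By (2), the map $L_k\to R_k$
is bijective on $H^{2k+1}$. We prove by induction on $k\geq0$ that:

\smallskip
\emph{The cohomology of $(R_k)_E$ is $\F$ in degrees $2k$ and $2k+1$ and
zero elsewhere, and $H^i(R_k(E))=0$ for $i>2k$.}
\smallskip

This is clear for $k=0$, since $R_0$ is equivalent to
$g-1:\F E\to\F E$. Let $k\geq1$. By Theorem 2.1 and the induction
hypothesis,
\begin{equation}
 H^i(L_k(E))=\F\ \mbox{ for }i=2k-1,\,2k,\qquad
 H^i(L_k(E))=0\ \mbox{ otherwise}.
\end{equation}
In view of (2), it follows that $H^i(R_k(E))=0$ for $i>2k$.

Let $C$ be $L_k$ or $R_k$. Its minimal model has trivial summands only in
degrees $\leq2k$. Therefore the natural map from the hyperhomology group
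$H_{-i}(E,C)$ to $H^i(C_E)$ is bijective for $i\geq2k$ and surjective for
$i=2k-1$. For $i\geq1$, we have $H_{-i}(E,C)=H_{2k+1-i}(E,\F)$, and
$L_k\to R_k$ identifies the two groups. Hence $H^i(C_E)$ is $\F$ for
$i=2k,2k+1$ and zero for larger $i$. Moreover,
$H^{2k-1}((L_k)_E)\to H^{2k-1}((R_k)_E)$ is surjective.

The minimal model of $L_k$ has no terms below degree $2k-1$, since by (6)
its first term would then be free and would split off. As $L_k$ is
rationally acyclic, its coinvariants have no cohomology in degrees
$\leq2k-1$. Consequently $H^{2k-1}((R_k)_E)=0$. Finally, (2) and the
induction hypothesis show that the cohomology of $(R_k)_E$ lies in degrees
$2k-2,\dots,2k+1$ and has Euler characteristic zero. So it vanishes in
degree $2k-2$ as well, and the induction is complete.

\emph{Step 2.} We keep the same $X$. The terms of $Y_n$ are finite sums of
copies of $\Lambda E$ and of the augmentation ideal $M_E$. By (4) and (6),
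the complex $H^1(E,Y_n)$ has cohomology only in degrees $2k-2$ and
$2k-1$. Non-invertible endomorphisms of $M_E$ act as zero on $H^1(E,M_E)$.
Hence a minimal model of $Y_n$ contains $M_E$ only in these two degrees.
It has no terms below degree $2k-2$, since a free first term would split
off.

As $H_1(E,M_E)=0$, the complex $\Sigma(E)$ has homology only in degrees
$i\geq3-2k$. In these degrees $(Y_n)_E$ has no homology, so that
$\Sigma(E)\to\Ch(E,Y_n)$ induces isomorphisms there. The connecting
morphism identifies $Y_n$ with $\F$ in cohomological degree $2k+1$,
because $\Lie_nV=0$. This proves the Lemma for the circle.

\emph{Step 3.} Let $X$ be arbitrary. The free group $\pi_1(X/E)$ has a
basis of which one member maps to a generator of $E$ and all the others
map to $1$. So $X$ is equivariantly homotopy equivalent to the circle
$X_0$ with free orbits of loops attached. Hence
$V^\bullet\simeq V_0^\bullet\oplus P'$ relative to $U^\bullet$, where
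$V_0^\bullet$ belongs to $X_0$ and $P'$ is a constant free module.

The normalized complex of $(V_0^\bullet)^{\otimes i}\otimes P'$ is a
bounded complex of projective modules with cohomology only in degree $0$.
This cosimplicial module is therefore homotopy equivalent to a constant
projective one. By elimination, $Y_n(X)$ is homotopy equivalent to the sum
of $Y_n(X_0)$ and a standard module in degree $0$. The latter contributes
to the homology of $\Sigma(E)$ only in degrees $\geq2$.
\end{proof}

For $E\leq G$ of order $p$, let $\Ch(E,\F)_{\geq4}$ be the canonical
truncation of $\Ch(E,\F)$ that retains the homology in degrees $\geq4$. It
is a complex of $N(E)/E$-modules, and we consider its hyperhomology
\[ H_i^{\geq4}(N(E))=H_i(N(E)/E,\Ch(E,\F)_{\geq4}). \]
This is the abutment of the rows $q\geq4$ of the Lyndon--Hochschild--Serre
spectral sequence $H_*(N(E)/E,H_q(E,\F))$. It maps naturally to
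$H_i(N(E),\F)$, and hence to $H_i(G,\F)$. We come to our second main
result.

\begin{Theorem}
Let $n=p^k$.

(i) If $k=1$, or if $G$ contains no subgroup $\Z/p\times\Z/p$, then there
is an exact sequence
\begin{multline*}
 \bigoplus_EH^{\geq4}_{2k+2}(N(E))\longrightarrow H_{2k+2}(G,\F)
 \longrightarrow K_n(G)\\
 \longrightarrow\bigoplus_EH^{\geq4}_{2k+1}(N(E))
 \longrightarrow H_{2k+1}(G,\F).
\end{multline*}

(ii) For every group $G$, we have $\ell_p=0$ and
\[ K_p(G)\simeq\operatorname{coker}\Big(\bigoplus_EH_4(E,\F)
   \longrightarrow H_4(G,\F)\Big). \]

(iii) For every presentation, there is an exact sequence
\[ 0\longrightarrow K_p(G)\longrightarrow T_p\longrightarrow
   \bigoplus_EH_1(F_E,E)\longrightarrow H_3(G,\F), \]
where $F_E$ is the preimage of $N(E)$ in $F$.
\end{Theorem}

\begin{proof}
(i) The terms of $Y_n$ are standard of rank $\leq1$. By Lemma 3.2, for
each such term $M$, the sum over $E$ of the derived $N(E)/E$-coinvariants
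of $\Ch^+(E,M)$ maps quasi-isomorphically to $\Ch^+(G,M)$. Hence
\[ H_i(\Sigma(G))=\bigoplus_EH_i(N(E)/E,\Sigma(E)). \]
The connecting morphism of (3) is $N(E)$-equivariant. By Lemma 5.2, the
morphism that it induces on $\Sigma(E)$ lifts to $\Ch(E,\F)_{\geq4}$,
shifted by $2k+1$, and the lift is bijective on homology in degrees
$\leq1$. Hyperhomology in degrees $\leq1$ depends only on the truncation
to these degrees. Therefore
\[ H_i(\Sigma(G))=\bigoplus_EH^{\geq4}_{i+2k+1}(N(E))
   \qquad\mbox{for }i\leq1, \]
and Proposition 5.1 gives the sequence.

(ii) We have $H_i^{\geq4}(N(E))=0$ for $i\leq3$, and $H_4^{\geq4}(N(E))$
is the group of coinvariants of $H_4(E,\F)$. So the formula follows from
(i), and $\ell_p=0$ by Proposition 5.1.

(iii) For $k=1$, we have $H_0(\Sigma(G))=H_{-1}(\Sigma(G))=0$, whence
$H_{-1}(\Omega)=H_3(G,\F)$. Since $K_p(G)$ is a torsion group, the sequence
(5) remains exact when its two middle terms are replaced by their torsion
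subgroups. By Lemma 3.3, the torsion subgroup of $H^0((Y_p)_G)$ is the sum
of the groups $H^0(H_0(N(E),Y_1\otimes E))$. Here $Y_1$ is the chain complex
of the Cayley graph, and the quotient of that graph by $N(E)$ has
fundamental group $F_E$. So these groups are the $H_1(F_E,E)$.
\end{proof}

\noindent
{\bf Remarks 5.4.}
(i) If $G$ has no $p$-torsion, then there are no local terms, and
Corollary 4.2 and Theorem 5.3 give
$T_{p^k}=K_{p^k}(G)\simeq H_{2k+2}(G,\Z/p)$. For $n=p$ and $n=4$, these are
the formulas of \cite{S1,S3}. In this case $\ell_{p^k}=0$, by Proposition
5.1. Thus the kernel about which \cite[Remarks 4.3]{EM} asks is the whole
limit, both here and for arbitrary $G$ when $n$ is prime.

(ii) Let $G=\Z/p\times G_0$, where $G_0$ has no $p$-torsion. By the
K\"unneth formula, the first and last maps in Theorem 5.3(i) are injective,
and
\[ K_{p^k}(G)\simeq\bigoplus_{i=0}^{3}H_{2k+2-i}(G_0,\Z/p). \]
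Only the homology of $\Z/p$ in degrees $0,1,2,3$ is seen by the limit,
however large $k$ is.

(iii) Let $F$ have infinite rank, let $R\neq1$ be fully invariant, and let
$n$ be composite. Theorems 4.1 and 4.3, together with (i), decide when the
relatively free group $F/[\gamma_nR,F]$ has an element of order $p$. This
happens if and only if either $p$ divides $n$ and $F/R$ has an element of
order $p$, or $n=p^k$ and $H_{2k+2}(F/R,\Z/p)\neq0$.

(iv) Two points remain open. If $n=p^k$ with $k\geq2$ and $G$ contains
$\Z/p\times\Z/p$, we have not expressed the groups $H_i(\Sigma(G))$ of
Proposition 5.1 through normalizers. Also, when $p^2$ divides $n$, we have
determined the multiplicities of the summands in Theorem 4.1(ii) only
under the hypotheses of Theorem 4.3.

\end{document}
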